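\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\setlength\parindent{0pt}
\advance\parskip4pt

\title{Straight Line Triangle Representations by Counting Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aerts and Felsner showed how to draw a plane graph as a tiling of a triangle
by triangles. One selects the angles that are to be flat and solves a system
of harmonic equations. Their main theorem says that the solution is such a
tiling whenever the selection satisfies a condition on free points. We give a
short, self-contained proof of this theorem, for all choices of the parameters
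in the system. Euler's formula turns the hypothesis into a strict inequality
for sets of faces. Together with a double count of signs, this one inequality
shows that no face degenerates and that no face is flipped.
\end{abstract}

\section{Introduction}

This paper is about drawings of planar graphs in which every face is a
triangle, although it may have more than three vertices. Aerts and
Felsner~\cite{AF} characterized the graphs that have such a drawing. The
substantial direction is their Theorem~1, which obtains the drawing from a
linear system. Our aim is a simpler proof of that theorem.

The theorem descends from Tutte's spring embedding theorem~\cite{Tutte}, which
Floater~\cite{Floater} proved for asymmetric weights. Gortler, Gotsman and
Thurston~\cite{GGT} derive Tutte's theorem by counting sign changes around
vertices and faces. Their index formula concerns non-vanishing one-forms, and
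degeneracies are excluded separately. Y.~Colin de Verdi\`ere~\cite{CdV} uses
angle sums of possibly degenerate triangles to straighten triangulations of
surfaces; see Luo and Luo~\cite{LL} for a recent extension. Haas et
al.~\cite{Haas} prove a directed version of Tutte's theorem and use it to
stretch combinatorial pseudo-triangulations. Orden, Santos, Servatius and
Servatius~\cite{OSSS} relate the corner conditions of that setting to counts of
Laman type. Kenyon and Sheffield~\cite{KS} construct tilings from bipartite
graphs with generic weights, and control degeneracy by conditions of Hall
type. De Fraysseix and Ossona de Mendez~\cite{FM} characterize the stretchable
contact systems of pseudosegments by an inductive construction.

The drawings in question are the following.

\begin{definition}[Straight Line Triangle Representation]
A \emph{straight line triangle representation} (SLTR) of a plane graph is a
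crossing-free drawing with straight edges in which the boundary of each face,
inner or outer, is a non-degenerate triangle.
\end{definition}

Throughout, $G=(V,E)$ is a simple plane graph with three distinguished vertices
$s_1,s_2,s_3$ on the outer face, the \emph{suspensions}. As in~\cite{AF}, it is
\emph{internally 3-connected}: joining a new vertex to the suspensions gives a
3-connected graph. In particular $G$ is 2-connected, so its faces are bounded
by cycles. We write $F$ for the set of inner faces and
$V^\circ=V\setminus\{s_1,s_2,s_3\}$.

Section~\ref{sec:main} contains the proof. Most of the work in the seven steps
of the original proof goes into degeneracy. Collinear neighbors are excluded by
a $K_{3,3}$ minor, built from monotone paths after a perturbation and a case
distinction on the suspensions. Edges of length zero and angles of size zero
need two more arguments, and an angle sum is used to exclude folds. We replace
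all of these by one inequality (Lemma~\ref{lem:count}) and one count of signs
in which zeros are allowed, so that it applies however degenerate the drawing
might be. The count says that the faces collapsed onto a line would violate the
inequality. Its equality case excludes folds. No version of Tutte's theorem and
no stretchability result is used.

The harmonic system, the use of the maximum principle and the final covering
argument follow~\cite{AF}, where the proof is traced to ideas of \'E.~Colin de
Verdi\`ere communicated by Rote and Fusy. Our count is a variant of the angle
sums in~\cite{AF,CdV} and the sign count in~\cite{GGT}, and
Lemma~\ref{lem:count} is an Euler count of the kind found in~\cite{Haas,OSSS}.
What we add is the observation that, if a step to or from zero counts as half a
sign change, the loss caused by zeros is bounded by the very quantity that the
lemma controls.

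In Section~\ref{sec:further} we note that the proof also gives the
characterization of graphs with an SLTR directly.

\section{Sufficient Conditions and a Count of Corners}\label{sec:main}

We first recall the notions of~\cite{AF}. An \emph{angle} is an incident pair
of a vertex and a face.

\begin{definition}[Flat Angle Assignment]
A \emph{flat angle assignment} (FAA) declares some angles \emph{flat}, so that
suspensions have no flat angle, every other vertex has at most one, and every
face, including the outer face, has exactly three angles that are not flat.
\end{definition}

Fix an FAA. The non-flat angles are called \emph{corners}. The three corners of
a face cut its boundary into three \emph{sides}. A vertex with a flat angle in
$f$ is \emph{assigned} to $f$. The corners of the outer face are at the
suspensions, so all its other vertices are assigned to it. Hence all corners at
vertices of $V^\circ$ belong to inner faces.

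The \emph{active edges} of $v\in V^\circ$ are the two edges of its flat angle
if $v$ is assigned, and all its edges otherwise. Let $N^+(v)$ be the set of
their other ends.

Linking the two edges of each flat angle partitions $E$ into classes. If these
classes are paths, any two of which share at most one vertex, they form the
\emph{family of pseudosegments} $\Sigma$ associated to the FAA. The interior
vertices of these paths are exactly the assigned vertices, and a path passes
through such a vertex along its two active edges.

\begin{definition}[Free Point]
A vertex $q$ is a \emph{free point} of $S\subseteq\Sigma$ if
\begin{itemize}\itemsep0pt
\item[(F1)] some member of $S$ ends at $q$,
\item[(F2)] no member of $S$ has $q$ in its interior,
\item[(F3)] $q$ lies on the unbounded region of $S$, and
\item[(F4)] $q$ lies on the outer face of $G$ or on a member of
$\Sigma\setminus S$.
\end{itemize}
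\end{definition}

\begin{definition}[Convex Vertex]
A vertex of a cycle $\gamma$ is \emph{convex} for $\gamma$ if it is a
suspension or has an active edge outside $\gamma$. Here \emph{outside} means
neither on $\gamma$ nor enclosed by it.
\end{definition}

The hypothesis of Aerts and Felsner is the first of the following two
conditions. We will only need the second.
\begin{itemize}\itemsep0pt
\item[(C$_P$)] The FAA has an associated family of pseudosegments $\Sigma$, and
each $S\subseteq\Sigma$ with $|S|\ge2$ has at least three free points.
\item[(C$_c$)] Each cycle of $G$ has at least three convex vertices.
\end{itemize}

\begin{lemma}\label{lem:free}
Condition {\rm C$_P$} implies {\rm C$_c$}.
\end{lemma}

\begin{proof}
Given a cycle $\gamma$, let $S$ consist of the pseudosegments with an edge on
or inside $\gamma$. A path contains no cycle, so $|S|\ge2$. From each free
point $q$ of $S$, follow a member of $S$ that ends at $q$, and stop as soon as
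the next edge is on or inside $\gamma$. Call the vertex reached $q'$.

If $q'\ne q$, the last edge traversed is an active edge of $q'$ outside
$\gamma$. If $q'=q\in V^\circ$, then some active edge of $q$ belongs to a
pseudosegment not in $S$, and so lies outside $\gamma$. This follows from (F2)
if $q$ is assigned and from (F4) if it is not. In the remaining case $q'$ is a
suspension. In each case $q'$ lies on $\gamma$ and is convex.

The map $q\mapsto q'$ is injective. Indeed, if $q'\neq q$, then $q'$ is not
free by (F2), and we recover $q$ by leaving $q'$ along its only active edge
outside $\gamma$ and following that pseudosegment to its end.
\end{proof}

For $v\in V^\circ$ let $d(v)=1$ if $v$ is assigned and $d(v)=2$ otherwise, and
write $d(X)=\sum_{v\in X}d(v)$. In the drawing we are looking for, the corners
at $v$ add up to $d(v)\pi$. If $a$ vertices are assigned, counting angles gives
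$2|E|=3(|F|+1)+a$. With Euler's formula $|E|=|V|+|F|-1$ this becomes
\begin{equation}\label{eq:total}
|F|=2|V|-5-a=d(V^\circ)+1 .
\end{equation}
For $D\subseteq F$ let $W(D)$ be the set of vertices of $V^\circ$ all of whose
corners belong to faces of $D$. The next inequality is evident in an SLTR,
because the triangles of $D$ have total angle $|D|\pi$ and some of it is spent
at the extreme points of their union. We need it before we have a drawing.

\begin{lemma}\label{lem:count}
If {\rm C$_c$} holds, then $|D|\ge d(W(D))+1$ for every non-empty
$D\subseteq F$.
\end{lemma}

\begin{proof}
Let $D^*$ be the subgraph of the dual induced by $D$, and let $W=W(D)$. The
corners at a vertex of $W$ are consecutive, so their faces lie in one component
of $D^*$. Both $|D|$ and $d(W)$ are therefore additive over components, and we
may assume that $D^*$ is connected.

Let $I\subseteq W$ be the set of vertices incident only to faces of $D$. Let
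$B$ be the set of the other vertices that lie on a face of $D$ and are not
assigned to a face of $D$. Let $m$ be the number of edges with both faces in
$D$, and $m_v$ the number of these edges at $v$. The graph $D^*$ has a face for
each vertex of $I$ and at least one more, so Euler's formula gives
$m\ge|D|+|I|-1$.

A vertex $v\in I$ has $m_v+d(v)-2$ corners in $D$. Any other vertex $v$ on a
face of $D$ has at least $m_v+1$ angles in $D$. At most one of them is flat,
and none is if $v\in B$. Counting the corners of $D$, we get
\[
3|D|\;\ge\;2m+d(I)-2|I|+|B|\;\ge\;2|D|-2+d(I)+|B| .
\]
A vertex of $W\setminus I$ is assigned to a face not in $D$, so it belongs to
$B$ and has $d(v)=1$. Hence
\[
|D|\;\ge\; d(W)+|B\setminus W|-2 .
\]
It remains to find three vertices in $B\setminus W$. The boundaries of the
faces of $D$ are cycles glued along edges, so their union is 2-connected. Let
$\gamma$ be its outer cycle and let $v$ be convex for $\gamma$. If $v$ is a
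suspension, then $v\in B\setminus W$. Otherwise $v$ has an active edge outside
$\gamma$. The two angles of $v$ next to this edge are not in $D$. They include
a corner, and also the flat angle of $v$ if there is one. So again
$v\in B\setminus W$, and C$_c$ completes the proof.
\end{proof}

We now set up the linear system of~\cite{AF}. Place the suspensions at the
corners of a non-degenerate triangle $T$. For each $v\in V^\circ$ choose any
parameters $\lambda_{vu}>0$, $u\in N^+(v)$, with sum $1$, and require the
positions to satisfy
\begin{equation}\label{eq:harm}
p_v=\sum_{u\in N^+(v)}\lambda_{vu}\,p_u \qquad (v\in V^\circ).
\end{equation}

\begin{proposition}\label{prop:unique}
If {\rm C$_c$} holds, then the system has exactly one solution.
\end{proposition}

\begin{proof}
The system is square, so it suffices to show that a function $h:V\to\RR$ which
satisfies~\eqref{eq:harm} and vanishes at the suspensions is zero. If not, we
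may assume that its maximum $M$ is positive. If $h(v)=M$, then $h=M$ on
$N^+(v)$. So the vertices of value $M$, with their active edges, form a graph
$H$ of minimum degree at least two that contains no suspension. Walk along the
outer face of $H$ until a vertex first repeats. This closes a cycle $\gamma$,
and only at the repeated vertex can an edge of $H$ leave $\gamma$ to the
outside. Thus $\gamma$ has at most one convex vertex, contrary to C$_c$.
\end{proof}

With hypothesis C$_P$, the following is Theorem~1 of~\cite{AF}.

\begin{theorem}[Aerts \& Felsner]\label{thm:main}
Let $G$ be an internally 3-connected plane graph with an FAA that satisfies
{\rm C$_P$}, or just {\rm C$_c$}. For every choice of $T$ and of the
parameters, the unique solution of~\eqref{eq:harm} is an SLTR of $G$. Its
angles of size $\pi$ are the flat angles of the FAA.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:free} we may assume C$_c$. Let $p$ be the solution. For a
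face $f$ let $T_f$ be the convex hull of the positions of its three corners.
Equation~\eqref{eq:harm} at the assigned vertices says:
\begin{itemize}
\item[$(*)$] The edge vectors along a side of a face are positive multiples of
each other (possibly all zero).
\end{itemize}

\smallskip
1.\ \textit{No Face Degenerates.}
Let $\ell:\RR^2\to\RR$ be any non-constant affine function and put
$h(v)=\ell(p_v)$. Then $h$ satisfies~\eqref{eq:harm}. Call a face \emph{level}
if $h$ takes the same value at its three corners. The outer face is not level.
Let $D$ be the set of level faces. We show that $D$ is empty.

At a vertex $v$, give each edge $vu$ the sign of $h(u)-h(v)$, which is $-1$,
$0$ or $1$. A corner between edges of signs $\varepsilon$ and $\varepsilon'$
gets the \emph{weight} $\frac12|\varepsilon-\varepsilon'|$. List the signs at
$v$ in their cyclic order. Cut this list open at the flat angle if $v$ is
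assigned, and at the outer angle if $v$ is a suspension. Pairs of consecutive
entries then correspond to the corners of inner faces at $v$. Let $w(v)$ be
their total weight.

\begin{itemize}
\item[(a)] \emph{The corners of a face have total weight $0$ if it is level,
and $1$ otherwise.} By $(*)$, the two signs at a corner compare its value of
$h$ with the values at the other two corners. Values $x<y<z$ give the weights
$0,1,0$. If exactly two values agree, these two corners get $\frac12$ each and
the third gets $0$. If all three agree, all signs are $0$.

\item[(b)] \emph{If the list of $v\in V^\circ$ has a non-zero entry, then
$w(v)\ge d(v)$.} If $v$ is unassigned, the list is cyclic and
by~\eqref{eq:harm} it contains both $1$ and $-1$. Such a list has weight at
least $2$. If $v$ is assigned, the list runs from some $\varepsilon$ to
$-\varepsilon$ and has a non-zero entry. Such a list has weight at least $1$,
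also when $\varepsilon=0$.

\item[(c)] \emph{$w(s_1)+w(s_2)+w(s_3)\ge1$.} By the triangle inequality,
$w(s_i)$ is at least the weight of the outer corner at $s_i$. Now apply (a) to
the outer face.
\end{itemize}

A vertex of $V^\circ\setminus W(D)$ has a corner in a face that is not level,
so (b) applies to it. Summing the weights by faces and by vertices, and
using~\eqref{eq:total}, we obtain
\begin{equation}\label{eq:count}
|F|-|D|\;=\;\sum_{v\in V}w(v)\;\ge\;1+d(V^\circ)-d(W(D))\;=\;|F|-d(W(D)).
\end{equation}
Thus $|D|\le d(W(D))$, and Lemma~\ref{lem:count} forces $D=\emptyset$. As
$\ell$ was arbitrary, no $T_f$ lies on a line. By $(*)$, the boundary of each
face $f$ is drawn bijectively onto the boundary of the triangle $T_f$.

\smallskip
2.\ \textit{All Inner Faces Have the Same Orientation.}
Since $D$ and $W(D)$ are empty, \eqref{eq:count} holds with equality. So
$w(v)=d(v)$ for every $v\in V^\circ$ and every $\ell$.

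Traverse each inner face $f$ counterclockwise in $G$. Put $f$ in $F^+$ or in
$F^-$ according to whether this traverses $\partial T_f$ counterclockwise or
clockwise. Suppose that two corners at $v\in V^\circ$ share an edge $vu$, and
that one is in $F^+$ and the other in $F^-$. The two faces traverse $vu$ in
opposite directions, so their triangles lie on the same side of the line
through $p_v$ and $p_u$. Choose $\ell$ to be zero on this line and positive on
that side. The list of $v$ then has consecutive entries $1,0,1$. Deleting this
$0$ lowers the weight by one and preserves the properties of the list used
in~(b). Hence $w(v)\ge d(v)+1$, a contradiction.

Therefore $V^\circ=W(F^+)\cup W(F^-)$. If $F^+$ and $F^-$ were both non-empty,
Lemma~\ref{lem:count} would give $|F|\ge d(V^\circ)+2$, contrary
to~\eqref{eq:total}.

\smallskip
3.\ \textit{The Triangles Tile $T$.}
Let $\Delta$ be the closed disk bounded by the outer cycle of $G$. Map each
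edge homeomorphically onto its segment, and extend this over each closed inner
face $f$ to a homeomorphism onto $T_f$. This defines a continuous map
$\Phi:\Delta\to\RR^2$ that takes $\partial\Delta$ bijectively to $\partial T$.

Let $q$ be a point on no drawn edge. The winding numbers about $q$ of the
boundaries $\partial T_f$, $f\in F$, add up to that of $\partial T$, because
inner edges cancel. By Step~2, the non-zero terms have the same sign. So $q$
has exactly one preimage if $q\in T$, and none otherwise. In particular
$\Phi(\Delta)=T$.

Again by Step~2, the two triangles at an inner edge lie on opposite sides of
it. Likewise the angles at an inner vertex $v$ follow each other in one sense
of rotation and close up, so they cover a neighborhood of $p_v$. Hence $\Phi$
is an open map on the interior of $\Delta$, and it sends no interior point to
$\partial T$. If two interior points had the same image, then the images of
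disjoint neighborhoods of them would share a non-empty open set. This set would
contain a point $q$ as above with two preimages. So $\Phi$ is injective, and
thus a homeomorphism onto $T$. It takes edges to segments and each inner face
$f$ to the triangle $T_f$ spanned by its corners, as required.
\end{proof}

\section{A Further Consequence of the Proof}\label{sec:further}

Aerts and Felsner state their characterization in terms of a condition
C$^*_o$. It asks for three \emph{combinatorially convex corners} on the outline
of every connected subgraph other than a path. On a cycle $\gamma$, these are
the suspensions and the vertices that have an edge outside $\gamma$ and are not
assigned to a face inside $\gamma$. They are exactly our convex vertices, since
a flat angle outside $\gamma$ either has an edge outside $\gamma$ or is the
whole exterior angle of $\gamma$. So C$^*_o$ contains C$_c$ as a special case,
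and Theorem~\ref{thm:main} applies to it without passing through
pseudosegments. We obtain the characterization with the condition already
restricted to cycles; compare~\cite[Lemma~2]{AF}.

\begin{theorem}[Aerts \& Felsner]
An FAA of an internally 3-connected plane graph is the set of angles of size
$\pi$ of some SLTR if and only if it satisfies {\rm C$_c$}.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. Conversely, in an SLTR a cycle $\gamma$
is a simple polygon, so its convex hull has at least three extreme points. Let
$v\in V^\circ$ be one of them. The active edges of $v$ fit in no cone of
opening less than $\pi$, so one of them leaves the hull. Hence every extreme
point is convex for $\gamma$.
\end{proof}

\section{Conclusion and Open Problems}

We have proved the theorem of Aerts and Felsner from Euler's formula, the
maximum principle and elementary plane topology. Once the system is known to be
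solvable, the hypothesis enters only through the inequality
$|D|\ge d(W(D))+1$, applied first to the level faces and then to the two
orientation classes.

The argument starts from a given FAA. It does not address the question raised
in~\cite{AF}, and studied further in~\cite{AF2}, whether a suitable FAA can be
found in polynomial time. Since Lemma~\ref{lem:count} is a condition of Hall
type, one may ask whether matching methods can help in this search.

\small
\begin{thebibliography}{11}

\bibitem{AF} N.~Aerts, S.~Felsner: Straight line triangle representations.
arXiv:1503.06970 (2015).

\bibitem{AF2} N.~Aerts, S.~Felsner: Straight-line triangle representations via
Schnyder labelings. J.~Graph Algorithms Appl. 19, 467--505 (2015).

\bibitem{CdV} Y.~Colin de Verdi\`ere: Comment rendre g\'eod\'esique une
triangulation d'une surface? Enseign. Math. 37, 201--212 (1991).

\bibitem{Floater} M.\,S.~Floater: One-to-one piecewise linear mappings over
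triangulations. Math. Comp. 72, 685--696 (2003).

\bibitem{FM} H.~de Fraysseix, P.~Ossona de Mendez: Barycentric systems and
stretchability. Discrete Appl. Math. 155, 1079--1095 (2007).

\bibitem{GGT} S.\,J.~Gortler, C.~Gotsman, D.~Thurston: Discrete one-forms on
meshes and applications to 3D mesh parameterization. Comput. Aided Geom. Design
23, 83--112 (2006).

\bibitem{Haas} R.~Haas, D.~Orden, G.~Rote, F.~Santos, B.~Servatius,
H.~Servatius, D.~Souvaine, I.~Streinu, W.~Whiteley: Planar minimally rigid
graphs and pseudo-triangulations. Comput. Geom. 31, 31--61 (2005).

\bibitem{KS} R.\,W.~Kenyon, S.~Sheffield: Dimers, tilings and trees. J.~Combin.
Theory Ser.~B 92, 295--317 (2004).

\bibitem{LL} Yanwen Luo, Yuan Luo: Morphing graphs on hyperbolic surfaces.
arXiv:2607.21469 (2026).

\bibitem{OSSS} D.~Orden, F.~Santos, B.~Servatius, H.~Servatius: Combinatorial
pseudo-triangulations. Discrete Math. 307, 554--566 (2007).

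\bibitem{Tutte} W.\,T.~Tutte: How to draw a graph. Proc. London Math. Soc. 13,
743--767 (1963).

\end{thebibliography}

\end{document}
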